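\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{{\operatorname{GL}}_2}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\AK}{\mathbf{A}_K}
\newcommand{\AF}{\mathbf{A}_F}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\NN}{\mathfrak{N}}
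\newcommand{\LL}{\mathcal{L}}
\newcommand{\LLL}{\mathfrak{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[$p$-adic interpolation of toric periods]{A short proof of the $p$-adic interpolation of toric periods for $\GL$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F67; Secondary 11F41, 11F70}

\begin{abstract}
We reprove Van Order's theorems on the $p$-adic interpolation of central values and central derivatives of Rankin-Selberg $L$-functions along dihedral towers of CM fields. For central values, both the existence and the nontriviality of the interpolation series come from factoring one $2\times 2$ matrix. The argument is the same for all levels and splitting types at the given prime, and it uses neither trees nor equidistribution. Two examples show that the original statement must be amended to allow a denominator and to exclude one case with complex multiplication.
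\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real number field $F$, a CM extension $K/F$ with quadratic character $\eta$, and a prime $\pp$ of $F$ of norm $q$ and residue characteristic $p$. We consider cuspidal automorphic representations $\pi$ of $\GL(\AF)$ of the following kind.

\begin{hypothesis}\label{pi}
The representation $\pi$ has trivial central character and is holomorphic of parallel weight $2$. Its conductor is $\NN=\pp^{\delta}\NN^+\NN^-$, where $\NN^{\pm}$ are prime to $\pp$, the primes dividing $\NN^+$ split in $K$, and $\NN^-$ is a squarefree product of inert primes. Either $\delta=0$, or $\delta=1$ and $\pp$ splits in $K$.
\end{hypothesis}

Put $\OO_{\pp^n}=\OO_F+\pp^n\OO_K$, and
\[ X_n=\Pic(\OO_{\pp^n})=\widehat K^\times/K^\times\widehat\OO_{\pp^n}^\times,\qquad X=\varprojlim_n X_n .\]
As in \cite{VO}, a \emph{ring class character} $\Omega$ is a finite order character of $X$ which is trivial on $\AF^\times$. Its conductor is $\pp^n$ for the least $n$ such that it factors through $X_n$. Let $k\in\{0,1\}$ be the parity of $[F:\QQ]$ plus the number of primes dividing $\NN^-$. Then $(-1)^k$ is the generic root number of the $L$-functions $L(s,\pi\times\Omega)$. Let $B$ be the quaternion algebra over $F$ ramified at the primes dividing $\NN^-$ and at all but $k$ of the real places, and embed $K$ in $B$.

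Write $h(\OO_F)$ for the class number of $F$. Given a Haar measure $dt$ on $\AK^\times/\AF^\times$, write $m(\OO_{\pp^n})$ for the volume of the image of $K_\infty^\times\widehat\OO_{\pp^n}^\times$ in this group. This is also its volume in $\AK^\times/K^\times\AF^\times$, counted with multiplicity. The multiplicity is one unless $K$ contains a root of unity $\zeta\ne1$ with $\zeta\equiv1\bmod \pp^n$ (see Lemma \ref{volume}).

Suppose first that $k=0$. Let $\pi'$ be the Jacquet-Langlands transfer of $\pi$ to $B^\times$, and for $\phi\in\pi'$ put
\[ P_\Omega(\phi)=\int_{\AK^\times/K^\times\AF^\times}\phi(t)\Omega(t)\,dt. \]
Here $dt$ has total volume $2L(1,\eta)$. The inner product on $\pi'$ is taken for the Tamagawa measure, of total volume $2$. Let $S$ be the set of primes dividing $\NN$, and $S_2$ the set of those whose square divides $\NN$. For $\Omega$ of conductor $\pp^n$ with $n\ge1$, the value to be interpolated is
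\begin{align*}
\LL(1/2,\pi\times\Omega)={}&\frac12\left(\frac{\Delta_F}{q^{2n}\Delta_K}\right)^{\frac12}L_{\{\pp\}}(1,\eta)\,L_{S\cup\{\pp\}}(1,\eta)\,L_{S\cap\{\pp\}}(1,\mathbf 1_F)\,L^{S}(2,\mathbf 1_F)\\
&\times\prod_{v\mid\infty}C_v\times\frac{L^{S_2}(1/2,\pi\times\Omega)}{L^{S_2}(1,\pi,\ad)} .
\end{align*}
The $C_v$ are the archimedean constants of \cite[\S4]{MW}, which here do not depend on $\Omega$. Like \cite{VO}, we start from the following form of Waldspurger's formula (\cite{MW}, \cite[Theorem 1.1]{FMP}).

\begin{theorem}[File-Martin-Pitale, Martin-Whitehouse]\label{FMP}
Assume Hypothesis \ref{pi} with $k=0$, and let $\Omega$ have conductor $\pp^n$, $n\geq1$. Let $\mathcal R\subset B$ be an Eichler order of level $\pp^\delta\NN^+$ with $\mathcal R\cap K=\OO_{\pp^n}$, such that $\mathcal R_\pp$ is the intersection of maximal orders meeting $K_\pp$ in the orders of conductors $\pp^n$ and $\pp^{n-\delta}$. If $\phi\in\pi'$ is fixed by $\widehat{\mathcal R}^\times$, then
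\[ |P_\Omega(\phi)|^2=(\phi,\phi)\,\LL(1/2,\pi\times\Omega). \]
\end{theorem}

All such orders are conjugate under $\widehat K^\times$ \cite[\S1.2]{CST}, so the choice of $\mathcal R$ is immaterial. Now fix embeddings of $\Qb$ in $\CC$ and in $\Qb_p$. Let $\OO$ be the ring of integers of a finite extension of $\QQ_p$ containing the Hecke field $E=\QQ(\pi)$.

\begin{hypothesis}\label{ord}
The Hecke eigenvalue $a_\pp$ of $\pi$ at $\pp$ is a unit of $\OO$.
\end{hypothesis}

Let $\alpha\in\OO^\times$ be the unit root of $t^2-a_\pp t+(1-\delta)q$. Thus $\alpha=\pm1$ if $\delta=1$. Let $\varphi\in\pi'$ be a new vector with values in $\OO_E$ (see \S\ref{k0}). Call $(\pi,K,\pp)$ \emph{exceptional} if $\pi\cong\pi\otimes\eta$, no finite prime ramifies in $K/F$, and $\pp$ splits in $K$. The following is the main theorem of Van Order \cite{VO}.

\begin{theorem}\label{main0}
Assume Hypotheses \ref{pi} and \ref{ord} with $k=0$. There is an element $\LLL_\pp(\pi',K)\in(\varphi,\varphi)^{-1}\OO[[X]]$ such that
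\[ \Omega(\LLL_\pp(\pi',K))=\alpha^{2(\delta-1-n)}\left(\frac{h(\OO_F)}{m(\OO_{\pp^n})}\right)^2\LL(1/2,\pi\times\Omega) \]
for each ring class character $\Omega$ of conductor $\pp^n$, $n\ge1$, both sides being algebraic. Unless $(\pi,K,\pp)$ is exceptional, infinitely many of these values are nonzero, and in particular $\LLL_\pp(\pi',K)\neq0$.
\end{theorem}

\begin{remark}\label{compare}
The statement printed in \cite{VO} has neither the factor $(\varphi,\varphi)^{-1}$ nor the exception, although the element constructed there is also obtained by dividing by $(\varphi,\varphi)$. Examples \ref{ex1} and \ref{ex2} show that the theorem is false if either is omitted.

There are also two differences of normalization. In \cite{VO} the product $L_{S\cup\{\pp\}}(1,\eta)L_{S\cap\{\pp\}}(1,\mathbf 1_F)$ is quoted as $L_{S\cup\{\pp\}}(1,\mathbf 1_F)$, and in \cite[\S4]{VO} the number $m(\OO_{\pp^n})$ refers to total volume one. To follow either convention, multiply $\LLL_\pp(\pi',K)$ by a nonzero rational constant: the ratio of the Euler factors in the first case, and $4L(1,\eta)^2$ in the second.
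\end{remark}

The idea of summing a $U_\pp$-eigenvector over CM points is due to Bertolini-Darmon \cite{BD}. The adelic versions of Chida-Hsieh \cite{CH} and Hung \cite{Hu} are the closest to ours, and our matrix identity (Lemma \ref{key}) is an instance of the open orbit principle formulated by Loeffler \cite{Lo}. We claim no novelty for the series itself. Letting $B_\pp$ act on $K_\pp$ removes the distinction between split and nonsplit $\pp$ made in \cite{CH} and \cite{Hu}. It also replaces the analysis of lattices and pairs of lattices which \cite{VO} takes from \cite[\S6]{CV}.

The main saving is in the nontriviality. In \cite{VO} this is only reduced to the nonvanishing of complex $L$-values. The nonvanishing theorems of \cite{CV}, \cite{CH} and \cite{Hu} rest on equidistribution results derived from Ratner's theorem, and give finer information than Theorem \ref{main0} requires. It is known that less suffices when all characters of $X$ are allowed; see Vatsal's random walk argument over $\QQ$ in \cite{Va}, and also \cite{CV}. We need no equidistribution or spectral estimate at all. The identity which gives the distribution relation also shows that the set swept out by the CM points is mapped into itself by a measure-preserving translation. As in Poincar\'e recurrence it is then invariant, and strong approximation identifies it.

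Suppose next that $k=1$. Let $\{M_H\}_H$ be the Shimura curves over $F$ attached to $B$, and let $A/F$ be the simple abelian variety parametrized by them which corresponds to $\pi$. Thus $\End^0(A)=E$. Following \cite[\S1.2]{YZZ}, the finite part of the transfer of $\pi$ is realized over $E$ on the space $\pi_A$ of morphisms $M_H\to A$, tensored with $\QQ$, which kill the Hodge class of each component. We identify $\pi_A$ with $\pi_{A^\vee}$ by a polarization. Let $z_0$ be the fixed point of $K^\times$ in the upper half plane. Give $dt$ total volume one, and put
\[ P_\Omega(\phi)=\int_{\AK^\times/K^\times\AF^\times}\phi([z_0,t])\otimes\Omega(t)\,dt\ \in\ A(K^{\ab})_\QQ\otimes_E\Qb .\]
Let $\beta_\Omega$ be the product over all $v$ of the local forms
\[ \frac{L(1,\eta_v)L(1,\pi_v,\ad)}{\zeta_{F_v}(2)L(1/2,\pi_v\times\Omega_v)}\int_{K_v^\times/F_v^\times}(t\phi_{1,v},\phi_{2,v})_v\,\Omega_v(t)\,dt_v ,\]
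with the measures and pairings of \cite[\S1.3]{YZZ}. For a number field $L$ containing $E$ and the values of $\Omega$, let $\langle~,~\rangle_L$ be the $L$-linear N\'eron-Tate pairing. We quote \cite[Theorem 1.2]{YZZ}.

\begin{theorem}[Yuan-Zhang-Zhang]\label{YZZ}
For $\phi_1,\phi_2\in\pi_A$ one has, in $L\otimes_\QQ\CC$,
\[ \langle P_\Omega(\phi_1),P_{\Omega^{-1}}(\phi_2)\rangle_L=\frac{\zeta_F(2)L'(1/2,\pi_A\times\Omega)}{4L(1,\eta)^2L(1,\pi_A,\ad)}\,\beta_\Omega(\phi_1,\phi_2). \]
\end{theorem}

Let $\MM$ be the $\OO$-span of the image of $A(K^{\ab})$ in $A(K^{\ab})_\QQ\otimes_E\Qb_p$. Take $g\in B_\pp^\times$ and $H$ as in \S\ref{vectors}. The second theorem of \cite{VO} is as follows.

\begin{theorem}\label{main1}
Assume Hypotheses \ref{pi} and \ref{ord} with $k=1$. Let $\varphi:M_H\to A$ be a morphism defining a nonzero vector of $\pi_A$. There is a nonzero element $D_\pp(\varphi,K)\in(\MM\otimes_\OO\MM)[[X]]$ with the following property. For each ring class character $\Omega$ of conductor $\pp^n$, $n\ge1$, the tensor $\Omega(D_\pp(\varphi,K))$ has coefficients in $L=E(\alpha,\Omega)$, and its image under $\langle~,~\rangle_L$ is
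\[ \alpha^{2(1-\delta-n)}\left(\frac{h(\OO_F)}{m(\OO_{\pp^n})}\right)^2\frac{\zeta_F(2)L'(1/2,\pi_A\times\Omega)}{4L(1,\eta)^2L(1,\pi_A,\ad)}\,\beta_\Omega(g^n\varphi,g^n\varphi). \]
\end{theorem}

In \cite{VO} this element is written as a product of two series with coefficients in $A(K^{\ab})\otimes\ZZ_p$. That module is not a ring, and we read the product as a tensor product, modulo torsion. Our exponent of $\alpha$ is the one produced by the definitions of \cite[\S4.2]{VO}; the statement there prints it with the opposite sign. For the nontriviality in Theorem \ref{main1} we use a counting argument that goes back to Nekov\'a\v r-Schappacher \cite{NS}, cf.~\cite{CV}.

\medskip\noindent\textbf{Outline of article.} Section 2 fixes the vectors and volumes. Section 3 contains the matrix identity and its two consequences. Section 4 deduces both theorems and ends with the two examples, on which the proofs do not depend.

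\subsection{Notations}
A hat denotes the tensor product with $\widehat\ZZ$, and $F_+^\times$ is the group of totally positive elements of $F$. The absolute discriminants of $F$ and $K$ are $\Delta_F$ and $\Delta_K$. All $L$-functions are complete; $L_S$ is the product of the factors in $S$, and $L^S$ that of the others. Groups act on functions by $(b\phi)(y)=\phi(yb)$. For an $\OO$-module $\MM$ we put $\MM[[X]]=\varprojlim\MM[X_n]$, and write $\theta\mapsto\theta^*$ for the involution induced by inversion on $X$.

\section{Test vectors and algebraicity}

\subsection{Choices of orders}\label{vectors}
Let $\oo$ be the ring of integers of $F_\pp$, with uniformizer $\varpi$. Write $\OO_{K_\pp}=\oo\omega+\oo$, so that the completion of $\OO_{\pp^n}$ at $\pp$ is $Z_n=\oo\varpi^n\omega+\oo$. The algebra $B_\pp$ is split, and its simple module is free of rank one over $K_\pp$. We may therefore identify $B_\pp$ with $\End_{F_\pp}(K_\pp)$, with $K_\pp$ acting by multiplication. Using the basis $(\omega,1)$, put
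\[ g=\mat{\varpi}{0}{0}{1},\qquad g_x=\mat{\varpi}{x}{0}{1}\quad(x\in\oo),\qquad I=\mat{\oo^\times}{\oo}{\varpi\oo}{\oo^\times}. \]
Then $g^nZ_0=Z_n$. Let $R_\pp$ be the order of integral matrices with lower left entry in $\varpi^\delta\oo$. For $n\ge\delta$ we have
\begin{equation}\label{order} g^nR_\pp g^{-n}=\End_\oo(Z_n)\cap\End_\oo(Z_{n-\delta}), \end{equation}
and $\End_\oo(Z_j)$ meets $K_\pp$ in $Z_j$.

Let $H=H^\pp R_\pp^\times\subset\widehat B^\times$, where $H^\pp$ is a compact open subgroup away from $\pp$ containing $\prod_{v\ne\pp}\OO_{K_v}^\times$. By \eqref{order},
\begin{equation}\label{stab} \widehat K^\times\cap g^nHg^{-n}=\widehat\OO_{\pp^n}^\times\qquad(n\ge\delta). \end{equation}

\subsection{Vectors for the case of $k=0$}\label{k0}
Choose an Eichler order $R\subset B$ of level $\pp^\delta\NN^+$ which has the above completion at $\pp$ and satisfies $R_v\supset\OO_{K_v}$ for $v\neq\pp$. This is possible because $K_v$ can be diagonalized for $v\mid\NN^+$. We take $H=\widehat R^\times$.

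By newform theory and strong multiplicity one, the $H$-fixed vectors of $\pi'$ form a line, cut out by the Hecke operators in the space of functions on the finite set $B^\times\widehat F^\times\backslash\widehat B^\times/H$. These operators have integer matrices, and their eigenvalues on this line lie in the totally real field $E$. So the line has a generator $\varphi$ with values in $\OO_E$. The double cosets have rational volumes, whence $(\varphi,\varphi)\in E^\times$. By \eqref{order}, Theorem \ref{FMP} applies to $\phi=g^n\varphi$. In this case we put $\MM=\OO$.

\subsection{Vectors for the case of $k=1$}\label{k1}
We use three standard facts (see \cite[\S3.1]{YZZ}). Apart from cusps, $M_H(\CC)=B^\times\backslash\mathfrak H^{\pm}\times\widehat B^\times/H$. The geometric components of $M_H$ are conjugate over $F$. The points $[z_0,b]$ are defined over $K^{\ab}$, and the Galois action on them is left multiplication of $b$ by $\widehat K^\times$, through the reciprocity map.

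The stabilizer of $z_0$ in $B^\times$ is $K^\times$. So by \eqref{stab}, the points $[z_0,\sigma g^n]$ with $\sigma\in X_n$ are distinct, and are defined over the abelian extension $K[\pp^\infty]$ of $K$ with group $X$. We write $\varphi(b)$ for the image of $\varphi([z_0,b])$ in $\MM$.

\medskip

For either value of $k$ we now have a function $\varphi:K^\times\widehat F^\times\backslash\widehat B^\times/H\to\MM$. As the centre acts trivially, its Hecke relation at $\pp$ reads
\begin{equation}\label{hecke} \sum_{x\bmod\varpi}g_x\varphi+(1-\delta)g^{-1}\varphi=a_\pp\varphi . \end{equation}

\subsection{Volumes}
Let $V$ be the volume of $\AK^\times/K^\times\AF^\times$, and put
\[ c_n=V\,h(\OO_F)/m(\OO_{\pp^n}). \]

\begin{lemma}\label{volume}
We have $c_{n+1}=qc_n$ for all $n\ge1$, and $c_n=|X_n|$ for large $n$.
\end{lemma}

\begin{proof}
For $n\ge1$ we have $Z_n^\times=\oo\varpi^n\omega+\oo^\times$, so $[Z_n^\times:Z_{n+1}^\times]=q$. This gives the first claim. If $t\in K^\times\cap\widehat F^\times\widehat\OO_{\pp^n}^\times$, then $t/\bar t$ is a unit of absolute value one at every infinite place. It is thus a root of unity, and it is congruent to $1$ modulo $\pp^n$. For large $n$ this forces $t\in F^\times$. Then $\Pic(\OO_F)$ injects into $X_n$, and $\AK^\times/K^\times\AF^\times$ is a union of $|X_n|/h(\OO_F)$ cosets of volume $m(\OO_{\pp^n})$.
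\end{proof}

\section{Distribution relations from a matrix identity}

\begin{lemma}\label{key}
For $n\ge1$ and $x\in\oo$, the element $\gamma_{n,x}=1+x\varpi^n\omega$ of $Z_n^\times$ satisfies
\[ \gamma_{n,x}\,g^{n+1}I=g^ng_xI .\]
\end{lemma}

\begin{proof}
Write $\omega^2=T\omega-N$ with $T,N\in\oo$, and put $y=x\varpi^n$. Then
\[ \mat{1+yT}{y}{-yN}{1}\mat{\varpi^{n+1}}{0}{0}{1}=\mat{\varpi^{n+1}}{y}{0}{1}\mat{1+yT+y^2N}{0}{-\varpi^{n+1}yN}{1}. \]
The four matrices are $\gamma_{n,x}$, $g^{n+1}$, $g^ng_x$, and an element of $I$.
\end{proof}

Consider the usual stabilization
\[ f=\varphi-(1-\delta)\alpha^{-1}g^{-1}\varphi .\]
It takes values in $\MM$ and is fixed by $J=H^\pp I$. By \eqref{stab}, the function $t\mapsto f(tg^n)$ on $\widehat K^\times$ factors through $X_n$ for $n\geq1$.

\begin{corollary}\label{relation}
For $n\ge1$ and $t\in\widehat K^\times$, we have
\[ \sum_{x\bmod\varpi}f(t\gamma_{n,x}g^{n+1})=\alpha f(tg^n). \]
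\end{corollary}

\begin{proof}
By Lemma \ref{key}, the left side is the value of $\sum_xg_xf$ at $tg^n$. Each $g_xg^{-1}$ lies in $I$ and so fixes $\varphi$. Hence \eqref{hecke} gives
\[ \sum_xg_xf=\bigl(a_\pp-(1-\delta)q\alpha^{-1}\bigr)\varphi-(1-\delta)g^{-1}\varphi=\alpha f. \qedhere \]
\end{proof}

\begin{corollary}\label{recurrence}
Let $k=0$, and put $\Sigma=\bigcup_{n\ge1}B^\times\widehat K^\times g^nJ$. Then $\Sigma$ is the set of all $b\in\widehat B^\times$ whose reduced norm lies in $\ker(\eta|_{\widehat F^\times})\,F_\pp^\times\widehat\OO_F^\times$.
\end{corollary}

\begin{proof}
View $\Sigma$ in the compact space $B^\times\widehat F^\times\backslash\widehat B^\times$, which has a finite right invariant measure of full support. As a union of $J$-orbits, $\Sigma$ is open and closed. Since $Ig\subset\bigcup_xg_xI$, Lemma \ref{key} gives $\Sigma g\subset\Sigma$. The difference $\Sigma\setminus\Sigma g$ is open and has measure zero, so $\Sigma g=\Sigma$.

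The group generated by $I$ and $g$ contains all upper and lower unipotent matrices and has surjective determinant, so it is $B_\pp^\times$. Therefore $\Sigma=B^\times\widehat K^\times B_\pp^\times H$. By the norm theorem and strong approximation \cite[Ch.~III, \S4]{Vi}, the reduced norm induces a bijection
\[ B^\times\backslash\widehat B^\times/B_\pp^\times H\longrightarrow F_+^\times\backslash\widehat F^\times/F_\pp^\times\widehat\OO_F^\times. \]
Finally, $F_+^\times N_{K/F}(\widehat K^\times)=\ker(\eta|_{\widehat F^\times})$ by class field theory.
\end{proof}

\section{Construction of the interpolation series}

\begin{proposition}\label{theta}
For either value of $k$, the elements
\[ \theta_n=\alpha^{-n}\frac{c_n}{|X_n|}\sum_{\sigma\in X_n}f(\sigma g^n)\,\sigma\qquad(n\ge1) \]
define an element $\theta\in\MM[[X]]$. It is killed by the finite order characters which are nontrivial on $\widehat F^\times$. For a ring class character $\Omega$ of conductor $\pp^n$, $n\geq1$,
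\begin{equation}\label{value} \Omega(\theta)=\alpha^{-n}\frac{h(\OO_F)}{m(\OO_{\pp^n})}\,P_\Omega(g^n\varphi). \end{equation}
\end{proposition}

\begin{proof}
Sum Corollary \ref{relation} over the fibre of $X_{n+1}\to X_n$ above $\sigma$. Each $\gamma_{n,x}$ permutes this fibre, so
\[ q\sum_{\tau\mapsto\sigma}f(\tau g^{n+1})=\alpha\frac{|X_{n+1}|}{|X_n|}f(\sigma g^n). \]
As $c_{n+1}=qc_n$, this says that $\theta_{n+1}$ projects to $\theta_n$. By Lemma \ref{volume} the coefficients of $\theta_n$ lie in $\MM$ for large $n$, and hence for all $n$. They are invariant under $\widehat F^\times$, which gives the second claim.

In computing $\Omega(\theta_n)$ we may replace $f$ by $\varphi$. Indeed $f=\varphi$ if $\delta=1$, while if $\delta=0$ the function $\sigma\mapsto\varphi(\sigma g^{n-1})$ factors through $X_{n-1}$ and $\Omega$ does not. The mean of $\Omega(\sigma)\varphi(\sigma g^n)$ over $X_n$ is $V^{-1}P_\Omega(g^n\varphi)$, and \eqref{value} follows.
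\end{proof}

\subsection{The case of $k=0$}
We use the familiar fact that there is no bounded $p$-adic Haar measure, in the following form.

\begin{lemma}\label{haar}
An element of $\OO[[X]]$ killed by all but finitely many finite order characters is zero.
\end{lemma}

\begin{proof}
Suppose the remaining characters factor through $X_r$, and let $j\ge n\ge r$. By Fourier inversion, the coefficients at level $j$ are constant on the fibres of $X_j\to X_r$. So the coefficients at level $n$ are divisible by $|X_j|/|X_n|$. By Lemma \ref{volume}, this tends to $0$ in $\OO$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Put
\[ \LLL_\pp(\pi',K)=\alpha^{2(\delta-1)}\,\theta\theta^*/(\varphi,\varphi). \]
Its values at finite order characters are algebraic by the definition of $\theta_n$. We have $\Omega(\theta^*)=\Omega^{-1}(\theta)$, and $P_{\Omega^{-1}}(g^n\varphi)=\overline{P_\Omega(g^n\varphi)}$ because $\varphi$ is real. So the interpolation formula follows from \eqref{value} and Theorem \ref{FMP}.

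If $\theta\neq0$, then $\Omega(\theta)\ne0$ for infinitely many ring class characters, by Lemma \ref{haar} and Proposition \ref{theta}. All but finitely many of them have conductor $\pp^n$ with $n\geq1$, and for these $|P_\Omega(g^n\varphi)|^2\neq0$, as required.

Suppose that $\theta=0$. Then $f$ vanishes on $\Sigma$. But $f\neq0$, since otherwise $I$ and $g$ would preserve the line through $\varphi$, whereas $\pi_\pp$ is irreducible of infinite dimension. Hence $\Sigma\ne\widehat B^\times$. By Corollary \ref{recurrence}, $\eta$ is trivial on $F_\pp^\times\widehat\OO_F^\times$, and $\Sigma$ is the kernel of $\eta\circ\nrd$. The first assertion means that $\pp$ splits and no finite prime ramifies in $K$. The second gives $(\eta\circ\nrd)f=-f$. Thus the irreducible spaces $\pi'$ and $\pi'\otimes\eta$ share a nonzero vector, and $\pi\cong\pi\otimes\eta$. So $(\pi,K,\pp)$ is exceptional.
\end{proof}

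\subsection{The case of $k=1$}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $D_\pp(\varphi,K)=\alpha^{2(1-\delta)}\theta\theta^*$, where coefficients are multiplied by the tensor product. Its value at $\Omega$ is $\alpha^{2(1-\delta)}\Omega(\theta)\otimes\Omega^{-1}(\theta)$. So the interpolation property follows from \eqref{value} and Theorem \ref{YZZ}. Since $E$ is real, complex conjugation of the coefficients exchanges $P_\Omega(g^n\varphi)$ and $P_{\Omega^{-1}}(g^n\varphi)$. It therefore suffices to find a character $\Omega$, not factoring through $X_1$, with $\Omega(\theta)\ne0$.

First, $A(K[\pp^\infty])$ has finite torsion. Indeed, let $v\ne\pp$ be a prime inert in $K$. The image of $K_v^\times=F_v^\times\OO_{K_v}^\times$ in $X$ lies in that of $\Pic(\OO_F)$, and so is finite. Hence $K[\pp^\infty]$ embeds in a finite extension of $K_v$, over which $A$ has finite torsion \cite{Ma}.

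Now suppose that there is no such $\Omega$. By Fourier inversion, $\sigma\mapsto f(\sigma g^n)$ factors through $X_1$ for every $n\ge1$. By induction on $n$, so does $\sigma\mapsto\varphi(\sigma g^n)$. The morphism $\varphi$ thus sends the $|X_n|/|X_1|$ distinct points $[z_0,\sigma g^n]$, for $\sigma\in\ker(X_n\to X_1)$, into a single coset of the finite group $A(K[\pp^\infty])_{\rm tors}$. So its fibres have unbounded size, and it is constant on some geometric component of $M_H$. Being defined over $F$, it is constant on every component. As it kills the Hodge classes, it is zero in $\pi_A$, a contradiction.
\end{proof}

\subsection{Two examples}
It remains to justify Remark \ref{compare}. In both examples $h(\OO_F)=1$. So by Lemma \ref{haar}, $\LLL_\pp(\pi',K)$ is the only element of $\OO[[X]]\otimes\QQ$ satisfying the interpolation formula.

\begin{example}[The denominator]\label{ex1}
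Take $F=\QQ$, $K=\QQ(i)$ and $p=5$. Let $\pi$ come from the newform of level $23$, which has $a_2=\lambda$ and $a_5=2\lambda$ with $\lambda^2+\lambda=1$ \cite{LMFDB}. Modulo the maximal ideal of $\OO$ we have $\lambda\equiv2$ and $\alpha\equiv a_5\equiv-1$. There are three ideal classes in $B$, whose unit groups modulo $\pm1$ have orders $w_j=1,2,3$. The operator $T_2$ acts on functions by the matrix with rows $(1,1,1)$, $(2,1,0)$, $(3,0,0)$; see \cite[\S41.1]{Voi}. We may thus take $\varphi=(1,-2\lambda-4,3\lambda+3)$, and
\[ (\varphi,\varphi)=2\,\frac{\sum_j\varphi_j^2/w_j}{\sum_j1/w_j}=\frac{12}{11}(17+9\lambda)\equiv0 .\]

As $i\in R$, the value of $\varphi$ at the identity is $y=-2\lambda-4\equiv2$. We have $|X_0|=1$, and $|X_n|=c_n=2\cdot5^{n-1}$ for $n\geq1$. Of the six lattices of index $5$ in $Z_0$, two are ideals. The others are the translates of $Z_1$ by $Z_0^\times/Z_1^\times$, a group which covers $X_1$ twice. Hence $a_5y=2y+2\sum_{\sigma\in X_1}\varphi(\sigma g)$, so the last sum is $(\lambda-1)y=2$. At the trivial character we get
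\[ \mathbf 1(\theta)=\alpha^{-1}(2-2\alpha^{-1}y)\equiv-1. \]
Therefore $\mathbf 1(\LLL_\pp(\pi',K))\notin\OO$, and $\LLL_\pp(\pi',K)\notin\OO[[X]]$. The two constants of Remark \ref{compare} are here $12/11$ and $1/4$, so they do not affect this conclusion.
\end{example}

\begin{example}[The exceptional case]\label{ex2}
Take $F=\QQ(\sqrt3)$ and $K=F(i)=\QQ(\zeta_{12})$, so that no finite prime ramifies in $K/F$. The primes $13$ and $37$ split completely in $K$. Let $\pp\mid13$, and let $U\subset\widehat\OO_K^\times$ be the group of units congruent to $1$ modulo $37$. As in Lemma \ref{volume}, $K^\times\cap\widehat F^\times U=F^\times$. So for any signs $s_1,s_2$ there is a unitary idele class character $\psi$ of $K$ which is trivial on $U$, equals $\eta$ on $\AF^\times$, and equals $\prod_j(z_j/|z_j|)^{s_j}$ on $K_\infty^\times$. Its automorphic induction $\pi$ satisfies Hypothesis \ref{pi} with $\delta=0$, $\NN^-=1$ and $k=0$.

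Let $x$ generate a prime of $K$ above $\pp$. Up to roots of unity, the Hecke roots at $\pp$ are the products of the conjugates of $x$ over a CM type and over its complement. Exactly one of the four conjugates is a nonunit in $\Qb_{13}$, so Hypothesis \ref{ord} holds.

Now $L(s,\pi\times\Omega)=L(s,\psi\Omega)L(s,\psi\Omega^{-1})$, and each factor is self-dual. Compute the root number of $\psi\Omega$ with an additive character of $\AK/K$ trivial on $\AF$. Each split prime of $F$ contributes $1$. At an inert prime, $\psi\Omega$ is the unramified quadratic character, whatever $\psi$ and $\Omega$ are. At an infinite place, reversing $s_j$ multiplies the local factor by $\psi_v(-1)=-1$. The root number is thus $\pm s_1s_2$, with a sign independent of $\psi$ and $\Omega$. Choose $s_1,s_2$ to make it $-1$. Then every $L(1/2,\pi\times\Omega)$ vanishes, and $\LLL_\pp(\pi',K)=0$.
\end{example}

\end{document}
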